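\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Jac}{{\rm Jac}}

\title{Artin-Schreier curves with constant $a$-number:\\ a short proof of the Farnell-Pries formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the Artin-Schreier curve $y^p-y=f(x)$ over an algebraically closed field of characteristic $p>0$.
When the order of each pole of $f(x)$ divides $p-1$, Farnell and Pries found a formula for the $a$-number of $X$ which involves only $p$ and these orders.
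In this paper, we give a short proof of their formula.
We represent classes in $H^1(X,\OO_X)$ by principal parts, written in local parameters for which $f(x)$ is a monomial.
The cokernel of Frobenius can then be read off from one binomial expansion.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a non-constant function $f(x) \in k(x)$ whose poles have orders $d_0, \ldots, d_m$ prime to $p$.
The smooth projective model $X$ of $y^p-y=f(x)$ is called an Artin-Schreier curve.
Its genus and $p$-rank can be computed from $d_0, \ldots, d_m$.
This is not true in general for its $a$-number
\[a_X=\dim_k {\rm Hom}(\alpha_p, \Jac(X)[p]),\]
where $\alpha_p$ is the Frobenius kernel of the additive group; see \cite{BC} for examples.

The situation is more rigid when every $d_j$ divides $p-1$.
In that case, Zhu showed that the orders of the poles determine the Newton polygon of $X$ \cite[Corollary 1.3]{Zhu}.
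Farnell and Pries showed that they also determine the $a$-number \cite[Theorem 1.1]{FP}.
The purpose of this paper is to give a simpler proof of the latter result (see Section \ref{Smain}).

\begin{theorem}[Farnell-Pries] \label{Tintro}
Suppose that the orders $d_0, \ldots, d_m$ of the poles of $f(x) \in k(x)$ all divide $p-1$.
Then the curve $X: y^p-y=f(x)$ has $a$-number $a_X=a_0 + \cdots + a_m$, where
\[a_j=\frac{p-1}{d_j}\left\lfloor \frac{d_j^2}{4} \right\rfloor=
\begin{cases} (p-1)d_j/4 & \text{for even $d_j$,}\\
(p-1)(d_j^2-1)/(4d_j) & \text{for odd $d_j$.} \end{cases}\]
\end{theorem}

We know of two earlier proofs, both of which study the Cartier operator on regular $1$-forms.
Farnell and Pries expand powers of the partial fraction decomposition of $f(x)$ by the multinomial theorem.
In five lemmas, they locate pivots of the Cartier-Manin matrix, control the contributions of the different poles, and eliminate the remaining columns.
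Booher and Cais bound the $a$-number of a $\ZZ/p$-cover of any curve, using an analysis of the kernel of the Cartier operator as a sheaf and a theorem of Tango.
Their upper and lower bounds agree in the setting of Theorem \ref{Tintro}, even when $\PP^1$ is replaced by an ordinary curve; see \cite[Corollary 1.4]{BC} for odd $p$.

The proof here uses the dual operator, Frobenius on $H^1(X, \OO_X)$.
The advantage is that this space is spanned by classes which are each represented at a single pole.
On such a representative, Frobenius is just the $p$th power, and we are free to compute it with a formal parameter $t$ for which $f(x)$ is exactly $t^{-d_j}$.
The whole calculation is then the expansion of
\[(t^by^r)^p=t^{pb}(y+t^{-d_j})^r.\]
Neither the coefficients of $f(x)$ nor the other poles occur in it.
So there are no multinomial sums, no cancellations to rule out, and no separate estimates for different poles.
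The argument applies to every $p$ and uses only the standard facts recalled in Section \ref{Sback}.

Several ingredients come from earlier work.
Computing Frobenius on principal parts is the classical method of Hasse and Witt \cite{HW}, see also \cite{Serre}, and Irokawa and Sasaki studied this operator for Artin-Schreier curves \cite{IS}.
The local normal form for $f(x)$ is well-known.
The leading terms in Lemma \ref{Lfrob} are the counterparts of the key terms in \cite[Section 3.4]{FP}.
The division of the exponents of $y$ near $p/2$ also occurs in \cite{FP} and \cite{BC}.
Cais and Ulmer use it in the form closest to ours, with surjectivity on one half and injectivity on the other, to find the $a$-number for a generic polynomial $f(x)$ \cite{CU}.
Our contribution is to combine principal parts with the normal form, which makes the pivots visible at once.
Two questions about the method appear at the end.

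\section{Background} \label{Sback}

\subsection{Functions on an Artin-Schreier curve}

Let $P_j \in \PP^1$ be the pole of $f(x)$ of order $d_j$, for $0 \leq j \leq m$.
The degree $p$ cover $X \to \PP^1$ is totally ramified above $P_j$ \cite[Proposition 3.7.8]{Stich}.
Let $Q_j$ be the point above $P_j$ and let $U$ be the affine curve $X-\{Q_0, \ldots, Q_m\}$.
Let $R \subset k(x)$ be the ring of functions which are regular away from $P_0, \ldots, P_m$.
The polynomial $Y^p-Y-f \in R[Y]$ has derivative $-1$, so $R[y]$ is finite and \'etale over $R$, hence integrally closed.  Thus
\begin{equation} \label{Eglobal}
\OO_X(U)=\bigoplus_{r=0}^{p-1} R\, y^r.
\end{equation}

Since $p \nmid d_j$, Hensel's lemma shows that every unit of the completed local ring at $P_j$ is a $d_j$th power.
So this ring has a uniformizer $t_j$ such that $f=t_j^{-d_j}$.
The completion of $k(X)$ at $Q_j$ is
\begin{equation} \label{Elocal}
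K_j=\bigoplus_{r=0}^{p-1} k((t_j))\, y^r, \qquad \text{where } y^p=y+t_j^{-d_j}.
\end{equation}
For $b \in \ZZ$ and $0 \leq r \leq p-1$, the monomial $t_j^by^r$ has valuation $pb-rd_j$ at $Q_j$.
These valuations are distinct, so the valuation ring of $K_j$ is
\begin{equation} \label{Eintegers}
\OO_j=\bigoplus_{r=0}^{p-1} t_j^{\lceil rd_j/p \rceil}k[[t_j]]\, y^r.
\end{equation}

\subsection{Frobenius and the $a$-number}

Write $H=H^1(X, \OO_X)$.
The inclusion $\iota:U \to X$ gives an exact sequence of sheaves
$0 \to \OO_X \to \iota_*\OO_U \to \bigoplus_j K_j/\OO_j \to 0$.
Because $U$ is affine, taking cohomology yields
\begin{equation} \label{EH}
H=\Big(\bigoplus_{j=0}^m K_j\Big) \Big/ \Big(\OO_X(U) + \bigoplus_{j=0}^m \OO_j\Big),
\end{equation}
where $\OO_X(U)$ is embedded diagonally.
For $z \in K_j$, let $[z] \in H$ be the class of the tuple with $z$ in position $j$ and zeros elsewhere.
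The exact sequence is compatible with $p$th powers, so the Frobenius operator $F$ on $H$ is given by $F[z]=[z^p]$.
Since $k$ is perfect, $F(H)$ is a subspace of $H$.

The $a$-number is the dimension of the kernel of the Cartier operator $\CC$ on $H^0(X, \Omega_X^1)$ \cite[5.2.8]{LO}.
The Serre duality pairing between $H$ and $H^0(X, \Omega^1_X)$ satisfies
$\langle F\xi, \omega \rangle=\langle \xi, \CC\omega \rangle^p$ \cite[\S 10]{Serre}.
So ${\rm Ker}(\CC)$ is the annihilator of $F(H)$, and
\begin{equation} \label{Ea}
a_X=\dim_k H/F(H).
\end{equation}

\section{The $a$-number when the orders of the poles divide $p-1$}

\subsection{A basis of principal parts}

In the rest of the paper, $\gamma_j=(p-1)/d_j$ is assumed to be an integer for each $j$.  Let
\[I=\{(j,b) \mid 0 \leq j \leq m, \ 0 \leq b < d_j\} - \{(0,0)\}.\]
For $i=(j,b) \in I$ and $0 \leq r \leq p-1$, define
\[h_i=b\gamma_j \qquad \text{and} \qquad e_{i,r}=[t_j^by^r].\]
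The assumption $p=1+\gamma_jd_j$ enters through the identity
\begin{equation} \label{Ekey}
pb-rd_j=b-(r-h_i)d_j.
\end{equation}

By \eqref{Eglobal}, \eqref{Elocal} and \eqref{Eintegers}, each space on the right side of \eqref{EH} is a direct sum indexed by the exponent of $y$.
Hence $H=H_0 \oplus \cdots \oplus H_{p-1}$, where $H_r$ is the image of $\bigoplus_j k((t_j))y^r$.

\begin{lemma} \label{Lbasis}
For $0 \leq r \leq p-1$, the classes $e_{i,r}$ with $i \in I$ and $h_i<r$ form a basis of $H_r$.
\end{lemma}

\begin{proof}
Let $T=\bigoplus_j k[[t_j]]$ and $T_r=\bigoplus_j t_j^{\lceil rd_j/p \rceil}k[[t_j]] \subset T$.
A function in $R$ can have arbitrary polar parts at $P_0, \ldots, P_m$, and these determine it up to a constant.
This means that $R+T=\bigoplus_j k((t_j))$ and $R \cap T=k$.  Therefore
\[H_r \simeq (R+T)/(R+T_r) \simeq T/(k+T_r).\]
The monomials $t_j^b$ with $0 \leq pb<rd_j$ form a basis of $T/T_r$.
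If $r=0$, there are none.
If $r>0$, dividing by $k$ imposes the single relation $\sum_j t_j^0=0$, which we use to discard $(j,b)=(0,0)$.
Finally, $pb<rd_j$ forces $b<d_j$; and for $0 \leq b<d_j$, the integer \eqref{Ekey} is negative exactly when $h_i<r$.
\end{proof}

\subsection{Action of Frobenius}

By Lemma \ref{Lbasis}, the space $F(H)$ is spanned by the vectors
\[v_{i,n}=F(e_{i,h_i+n}), \qquad \text{for } i \in I \text{ and } 0<n<p-h_i.\]

\begin{lemma} \label{Lfrob}
For each such pair $(i,n)$, there is a constant $c \in k^\times$ for which
\[v_{i,n} \equiv c\, e_{i,n} \pmod{H_0 \oplus \cdots \oplus H_{n-1}}.\]
\end{lemma}

\begin{proof}
Write $i=(j,b)$ and $r=h_i+n$.  By \eqref{Elocal} and \eqref{Ekey},
\begin{equation} \label{Ebinom}
(t_j^by^r)^p=t_j^{pb}\big(y+t_j^{-d_j}\big)^r=\sum_{s=0}^r \binom{r}{s}\, t_j^{\,b+(s-n)d_j}\, y^s.
\end{equation}
A term with $s>n$ has valuation at least $pd_j-sd_j>0$, so its class is zero.
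The class of a term with $s<n$ is in $H_s$.
The term with $s=n$ has class $\binom{r}{n}e_{i,n}$, and $\binom{r}{n} \neq 0$ in $k$ since $n \leq r<p$.
\end{proof}

\subsection{Main result} \label{Smain}

The following statement contains Theorem \ref{Tintro}.

\begin{theorem} \label{Tmain}
Suppose that the orders $d_0, \ldots, d_m$ of the poles of $f(x)$ all divide $p-1$.
Then the classes $e_{i,n}$ with $i \in I$ and $\max(h_i,\, p-1-h_i)<n \leq p-1$ give a basis of $H/F(H)$.  Consequently,
\[a_X=\sum_{i \in I} \min(h_i,\, p-1-h_i)=\sum_{j=0}^m \frac{p-1}{d_j}\left\lfloor \frac{d_j^2}{4} \right\rfloor.\]
\end{theorem}

\begin{proof}
For $i \in I$ and $0<n<p$, recall that $e_{i,n}$ is a basis vector when $h_i<n$, and that $v_{i,n}$ is defined when $h_i<p-n$.
Let $N=\bigoplus_{n \leq p/2} H_n$.

If $n \leq p/2$, the first condition implies the second.
So Lemma \ref{Lfrob} applies to every basis vector of $H_n$, and shows that $H_n \subset F(H)+H_0+ \cdots +H_{n-1}$.
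Since $H_0=0$, induction gives $N \subset F(H)$.
By the same lemma, every $v_{i,n}$ with $n \leq p/2$ lies in $N$.
Thus $H/F(H)$ is the quotient of $H/N$ by the span of the $v_{i,n}$ with $n>p/2$.

If $n>p/2$, the second condition implies the first.
So each of these $v_{i,n}$ is a non-zero multiple of the basis vector $e_{i,n}$, plus terms of lower degree in $y$.
Replacing each such $e_{i,n}$ by $v_{i,n}$ is a triangular change of basis of $H/N$.
The basis vectors which are not replaced therefore give a basis of $H/F(H)$.
They are the $e_{i,n}$ with $n>h_i$ and $n \geq p-h_i$; these two inequalities already imply $n>p/2$.

For $i=(j,b)$, the number of such $n \leq p-1$ is $\min(h_i,\, p-1-h_i)=\gamma_j\min(b,\, d_j-b)$.
The formula now follows from \eqref{Ea} and the identity $\sum_{b=1}^{d-1}\min(b,\, d-b)=\lfloor d^2/4 \rfloor$.
\end{proof}

\begin{example}
Let $p=7$, let $f(x)$ be a cubic polynomial, and write $t=t_0$.
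A basis of $H$ is $[ty^3]$, $[ty^4]$, $[ty^5]$, $[ty^6]$, $[t^2y^5]$, $[t^2y^6]$.  By \eqref{Ebinom},
\[F[ty^5]=3[ty^3], \qquad F[ty^6]=[ty^4]+6[t^{-2}y^3],\]
and $F$ kills the other four classes.
The coefficients of $f(x)$ affect only $[t^{-2}y^3]$, which is some multiple of $[ty^3]$.
So $F$ has rank $2$ and $a_X=4$.
\end{example}

\begin{remark}
The Hodge polygon in Zhu's theorem has slopes $b/d_j$ for $0 \leq j \leq m$ and $0<b<d_j$, together with $m$ slopes equal to $0$ and $m$ slopes equal to $1$.
Theorem \ref{Tmain} thus states that $a_X=(p-1)\sum_\lambda \min(\lambda, 1-\lambda)$, where $\lambda$ runs over these slopes.
\end{remark}

\subsection{Open questions}

The method suggests two further questions, in which each $d_j$ is again assumed to divide $p-1$.

\medskip
{\bf Question 1:}
When $f(x)=x^d$ and $t_0=1/x$, only the term $s=n$ in \eqref{Ebinom} can have a non-zero class, so $F$ is easy to iterate.
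Is there an equally elementary way to find the ranks of the iterates of $F$ for arbitrary $f(x)$?

\medskip
{\bf Question 2:}
Farnell and Pries ask whether $d_0, \ldots, d_m$ determine the Ekedahl-Oort type of $\Jac(X)$ \cite[Question 1]{FP}.
Can this be decided by a calculation on de Rham cohomology with the parameters $t_j$?

\begin{thebibliography}{9}

\bibitem{BC}
J.~Booher and B.~Cais.
\newblock $a$-numbers of curves in Artin-Schreier covers.
\newblock {\em Algebra Number Theory}, 14(3):587--641, 2020.

\bibitem{CU}
B.~Cais and D.~Ulmer.
\newblock Minimal $a$-numbers of Artin-Schreier covers of ordinary curves.
\newblock arXiv:2604.20091, 2026.

\bibitem{FP}
S.~Farnell and R.~Pries.
\newblock Families of Artin-Schreier curves with Cartier-Manin matrix of constant rank.
\newblock {\em Linear Algebra Appl.}, 439(7):2158--2166, 2013. arXiv:1202.4183.

\bibitem{HW}
H.~Hasse and E.~Witt.
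\newblock Zyklische unverzweigte Erweiterungsk\"orper vom Primzahlgrade $p$ \"uber einem algebraischen Funktionenk\"orper der Charakteristik $p$.
\newblock {\em Monatsh. Math. Phys.}, 43:477--492, 1936.

\bibitem{IS}
S.~Irokawa and R.~Sasaki.
\newblock A remark on Artin-Schreier curves whose Hasse-Witt maps are the zero maps.
\newblock {\em Tsukuba J. Math.}, 15(1):185--192, 1991.

\bibitem{LO}
K.-Z.~Li and F.~Oort.
\newblock {\em Moduli of supersingular abelian varieties}, volume 1680 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1998.

\bibitem{Serre}
J.-P.~Serre.
\newblock Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$.
\newblock In {\em Symposium internacional de topolog\'ia algebraica}, pages 24--53. UNAM and UNESCO, Mexico City, 1958.

\bibitem{Stich}
H.~Stichtenoth.
\newblock {\em Algebraic function fields and codes}, volume 254 of {\em Graduate Texts in Mathematics}.
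\newblock Springer, second edition, 2009.

\bibitem{Zhu}
H.~J.~Zhu.
\newblock $L$-functions of exponential sums over one-dimensional affinoids: Newton over Hodge.
\newblock {\em Int. Math. Res. Not.}, (30):1529--1550, 2004.

\end{thebibliography}

\end{document}
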